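\documentclass[reqno]{amsart}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Steady states of a free boundary problem for MEMS]
{Symmetry and classification of steady states in a free boundary problem modeling electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The steady states of the free boundary model for an electrostatically actuated membrane are classified for every aspect ratio. Although the usual comparison principle is not available, all steady states are shown to be even. For each prescribed maximal deflection there is exactly one voltage and one steady state. The whole solution set is thus a single analytic curve, which runs from the flat membrane to a V-shaped profile touching the ground plate. Every steady state has Morse index at most one, and the slope of the curve decides its stability. Each steady state is also the unique minimizer of the energy among all profiles with the same smallest gap. Finally, there are exactly two steady states for small voltages and, if the aspect ratio is small, for all voltages below the pull-in value.
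\end{abstract}

\maketitle

\section{Introduction}

A standard model for an electrostatic microelectromechanical system (MEMS) describes an elastic membrane, fixed at the end points of $I:=(-1,1)$, which is attracted by a ground plate located at $z=-1$, see \cite{PB,LW17}. Its displacement $u=u(t,x)>-1$ solves
\begin{equation}\label{evol}
\partial_tu-\partial_x^2u=-\lambda g_\ve(u)\quad\text{in } I\,,\qquad u(t,\pm1)=0\,,\qquad u(0,\cdot)=u^0\,.
\end{equation}
Here $\lambda>0$ is proportional to the square of the applied voltage, $\ve>0$ is the aspect ratio of the device, and
$$
g_\ve(u)(x):=\ve^2|\partial_x\psi_u(x,u(x))|^2+|\partial_z\psi_u(x,u(x))|^2\,.
$$
The electrostatic potential $\psi_u$ is determined in $\Omega(u):=\{x\in I,\ -1<z<u(x)\}$ by
\begin{equation}\label{pot}
\ve^2\partial_x^2\psi_u+\partial_z^2\psi_u=0\quad\text{in }\Omega(u)\,,\qquad \psi_u=\frac{1+z}{1+u(x)}\quad\text{on }\partial\Omega(u)\,.
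\end{equation}
The operating range of the device is governed by the steady states of \eqref{evol}. For $\ve=0$ one has $g_0(u)=(1+u)^{-2}$, and the steady states are found by integrating an ordinary differential equation. They are even, they form one curve parametrized by $u(0)$, and their number is two, one, or zero according to the position of $\lambda$ relative to the pull-in value \cite{PB,EGG}.

Much less is known for $\ve>0$. Lauren\c cot and Walker \cite{LW13} constructed an even steady state for small $\lambda$ and proved that there is none for large $\lambda$. Escher, Lauren\c cot, and Walker \cite{ELW} showed that \eqref{evol} is well-posed and that this small steady state is locally unique and stable. They also raised the question of a second branch, along which either the gap has to close or the $W_q^2$-norm has to blow up as $\lambda\to0$. For the related model with bending, two even steady states were obtained in \cite{LW16} for a sequence of voltages tending to zero, and the solutions found there were conjectured to lie on a smooth curve. Flores and Smyth \cite{FS} computed a branch of steady states of \eqref{evol} numerically, with $u(0)$ as parameter, and observed a single turning point.

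A basic obstacle is the lack of a comparison principle. If two ordered profiles touch, then the upper one has the larger second derivative at the contact point, but it also carries the stronger field there, so that no contradiction arises. In particular, the method of moving planes \cite{GNN} does not apply directly. To our knowledge it was not known, for any $\ve>0$, whether all steady states are even, or whether there are steady states away from the branch issuing from $u=0$. We answer both questions for all $\ve>0$.

\medskip

To state the results, we fix $q\in(2,\infty)$, put $W_{q,D}^2(I):=\{u\in W_q^2(I)\,;\,u(\pm1)=0\}$, and define, for $\kappa\in(0,1)$,
$$
S:=\{u\in W^2_{q,D}(I)\,;\,u>-1\}\,,\qquad S_q(\kappa):=\{u\in S\,;\,\|u\|_{W_q^2}<1/\kappa,\ u>\kappa-1\}\,.
$$
We use the following facts from \cite[Thm.~1.1, Prop.~2.1]{ELW}. For $u\in S$, problem \eqref{pot} has a unique solution $\psi_u\in W_2^2(\Omega(u))$, which depends analytically on $u$ after transformation to a fixed rectangle. For $2\sigma\in(1/2-1/q,1/2)$, the map $g_\ve:S\to W_2^{2\sigma}(I)$ is analytic and is bounded on each $S_q(\kappa)$. Note that $W_2^{2\sigma}(I)$ embeds compactly in $L_q(I)$. For $u^0\in S$, problem \eqref{evol} has a unique maximal solution $u\in C([0,T_m),S)\cap C^1([0,T_m),L_q(I))$.

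A \emph{steady state} is a function $u\in S$ with $\partial_x^2u=\lambda g_\ve(u)$ for some $\lambda>0$. Its \emph{depth} is $-\min u\in(0,1)$.

\begin{thm}[{\bf Symmetry}]\label{T1}
Let $\ve>0$ and $\lambda>0$. Every steady state $u$ is even, and $\psi_u$ is even with respect to $x$.
\end{thm}

The proof is given in Section~\ref{S2}. It rests on the observation that a primitive of the square of the complex electric field maps the unknown membrane onto a fixed parabola. This provides an explicit comparison function, which shows that the slope of the equipotential lines increases with height in one half of the device. An integral identity then forces the other half to be its mirror image.

The main result describes all steady states for all voltages.

\begin{thm}[{\bf Classification}]\label{T2}
Let $\ve>0$. For each $d\in(0,1)$ there is exactly one pair $(\lambda,u)=(\Lambda_\ve(d),U_d)$ such that $u$ is a steady state of depth $d$ for the parameter $\lambda$. With $(\Lambda_\ve(0),U_0):=(0,0)$, the map
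$$
[0,1)\to\R\times W^2_{q,D}(I)\,,\qquad d\mapsto(\Lambda_\ve(d),U_d)
$$
is analytic. As $d\to1$, we have $\Lambda_\ve(d)\to0$ and $U_d(x)\to|x|-1$ uniformly in $I$.
\end{thm}

Thus there are neither secondary bifurcations nor isolated branches, and the second branch discussed in \cite{ELW} exists and ends in touchdown. It also follows that $\lambda^*(\ve):=\max\Lambda_\ve$ is a sharp threshold: steady states exist if and only if $\lambda\le\lambda^*(\ve)$, their number is finite for each $\lambda$, and it is at least two for $\lambda<\lambda^*(\ve)$.

Stability can be read off from the graph of $\Lambda_\ve$.

\begin{thm}[{\bf Stability}]\label{T3}
Let $\ve>0$, $d\in(0,1)$, and $\lambda=\Lambda_\ve(d)$. The spectrum of $-\partial_x^2+\lambda Dg_\ve(U_d)$ in $L_q(I)$ consists of real eigenvalues $\nu_1<\nu_2\le\dots$, repeated according to multiplicity, with
$$
\nu_2>0\,,\qquad \operatorname{sign}\nu_1=\operatorname{sign}\Lambda_\ve'(d)\,.
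$$
In particular, $U_d$ is exponentially stable in $W^2_{q,D}(I)$ if $\Lambda_\ve'(d)>0$ and unstable if $\Lambda_\ve'(d)<0$.
\end{thm}

Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S3}. The key point is that the second variation of the energy
$$
\mathcal E_\lambda(v):=\frac12\int_I|\partial_xv|^2\,\rd x-\lambda\int_{\Omega(v)}\big(\ve^2|\partial_x\psi_v|^2+|\partial_z\psi_v|^2\big)\,\rd(x,z)
$$
is positive on perturbations vanishing at $x=0$. This property has a global counterpart, proved in Section~\ref{S4}. It allows one to use any steady state as a barrier against touchdown, despite the lack of a comparison principle.

\begin{thm}[{\bf Energy Barrier}]\label{T4}
Let $\ve>0$, $d\in(0,1)$, and $\lambda=\Lambda_\ve(d)$.
\begin{itemize}
\item[(i)] If $v\in S$, $\min v=-d$, and $v\ne U_d$, then $\mathcal E_\lambda(v)>\mathcal E_\lambda(U_d)$.
\item[(ii)] If $u^0\in S$, $\min u^0>-d$, and $\mathcal E_\lambda(u^0)\le\mathcal E_\lambda(U_d)$, then the solution to \eqref{evol} satisfies $\min u(t)>-d$ for all $t\in[0,T_m)$.
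\end{itemize}
\end{thm}

Finally, Theorem~\ref{T2} reduces counting steady states to the study of one scalar function. This is used in Section~\ref{S5}.

\begin{thm}[{\bf Exact Multiplicity}]\label{T5}
\hfill
\begin{itemize}
\item[(i)] For each $\ve>0$ there is $\lambda_0(\ve)>0$ such that there are exactly two steady states for $\lambda\in(0,\lambda_0(\ve))$.
\item[(ii)] There is $\ve_0>0$ such that, for $\ve\in(0,\ve_0)$, there are exactly two steady states for $\lambda<\lambda^*(\ve)$, exactly one for $\lambda=\lambda^*(\ve)$, and none for $\lambda>\lambda^*(\ve)$.
\end{itemize}
In both cases, when there are two steady states, the one of smaller depth is exponentially stable and the other one is unstable.
\end{thm}

We do not prove that $\Lambda_\ve$ has only one critical point for every $\ve$. Theorems~\ref{T1}--\ref{T4} require no restriction on $\ve$.

Several tools below come from other contexts. Primitives of the square of a complex gradient appear in Traizet's work on overdetermined problems \cite{Tr}. The function $b$ of Section~\ref{S2} is an analogue of the flow force function for water waves, see \cite{KLW}. We also use the sliding method \cite{BN}, conjugate functions and nodal domains as in the sloshing problem \cite{KKM}, and, in Section~\ref{S4}, the Modica--Mortola argument \cite{Mo}. The maximum principle, Hopf's lemma, and Schauder estimates are used as stated in \cite{GT}.

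\section{Symmetry: Proof of Theorem~\ref{T1}}\label{S2}

Let $u$ be a steady state. We take $x/\ve$ as the new horizontal variable, still denoted by $x$, and set
$$
y:=1+z\,,\qquad L:=1/\ve\,,\qquad \mu:=\lambda\ve^2\,,\qquad h:=1+u\,,\qquad p:=h'\,.
$$
The boundary of $\Omega:=\{|x|<L,\ 0<y<h(x)\}$ consists of the membrane $\Gamma:=\{|x|<L,\ y=h(x)\}$, the two walls $x=\pm L$, and the plate $y=0$. The problem becomes
\begin{equation}\label{P}
\Delta\psi=0\ \text{ in }\Omega\,,\qquad \psi=y\ \text{ on }\partial\Omega\setminus\Gamma\,,\qquad \psi=1\,,\ \ p'=\mu|\nabla\psi|^2\ \text{ on }\Gamma\,.
\end{equation}
From now on subscripts $x,y,\tau$ denote partial derivatives, and functions restricted to $\Gamma$ are regarded as functions of $x$. Since $h$ is convex and $h\equiv1$ is not a solution, we have $h<1$ in $(-L,L)$ and $\pm p(\pm L)>0$.

\begin{lem}\label{reg}
We have $h\in C^3([-L,L])$ and $\psi\in C^2(\overline\Omega)$. Moreover, $\psi$ is smooth in $\overline\Omega\setminus\{(\pm L,1)\}$.
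\end{lem}

\begin{proof}[{\bf Proof}]
The last assertion follows by odd reflection of $\psi-y$ across the walls and the plate, and by a Schauder bootstrap along $\Gamma$. The corner $(L,1)$ has an angle $\vartheta_0<\pi/2$. Suppose that $h\in C^{k,s}$ with $k\in\{1,2\}$ and $s>0$ so small that $k+s<\pi/\vartheta_0$. Let $(r,\vartheta)$ be polar coordinates at the corner, with $\vartheta$ measured from the bisector. Since $p(L)\neq0$, there are constants $c_1,c_2$ such that the harmonic function
$$
\psi-y-c_1(L-x)-c_2(L-x)(1-y)\,,
$$
which vanishes on the wall, is $O(r^{k+s})$ on $\Gamma$. The barrier $r^{k+s}\cos((k+s)\vartheta)$ shows that it is $O(r^{k+s})$ in $\Omega$. Schauder estimates on dyadic annuli then give $\psi\in C^{k,s}$ up to the corner. The other corner is treated alike, and \eqref{P} yields $h\in C^{k+1,s}$. We apply this first with $k=1$ and then with $k=2$.
\end{proof}

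We introduce
$$
\chi:=\psi_y\,,\qquad \eta:=-\psi_x\,,\qquad w:=\chi-i\eta\,,
$$
so that $w$ is a holomorphic function of $x+iy$. As in \cite{LW13}, let $\ell$ be the affine function whose graph is tangent to $\Gamma$ at a given point. The harmonic function $1+y-\ell(x)-\psi$ is nonnegative on $\partial\Omega$ and vanishes at that point, so Hopf's lemma gives $\chi>1$ on $\Gamma$. Applied to $\psi-y>0$, it gives $\chi>1$ on the open plate and $\pm\eta(\pm L,y)>0$ for $y>0$. As $\chi=1$ on the walls, we conclude that
\begin{equation}\label{signs}
\chi>1\ \text{ in }\Omega\,,\qquad \pm\eta_y(\pm L,y)=\mp\chi_x(\pm L,y)>0\ \text{ for }0<y<1\,.
\end{equation}
Consequently, the level set $\{\psi=\tau\}$, $\tau\in[0,1]$, is a graph $y=Y(x,\tau)$ over $[-L,L]$. We set
$$
P:=\eta/\chi\,,\qquad \theta:=\arctan P=-\arg w\,,\qquad N:=\theta_y\,.
$$
Then $Y_x=P$, $Y_\tau=1/\chi$, and $-w'/w=N+i\theta_x$. Computing $Y_{x\tau}$ in two ways gives
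\begin{equation}\label{Yxt}
Y_{x\tau}=\frac{(1+P^2)N}{\chi}\,,\qquad \frac{\rd\chi}{\rd x}=-\chi(1+P^2)N\ \text{ along level sets}\,.
\end{equation}
On $\Gamma$ we have
\begin{equation}\label{top}
\eta=\chi p\,,\qquad p'=\mu|w|^2=\mu\chi^2(1+p^2)\,,\qquad \theta'=\theta_x+p\theta_y=\mu\chi^2\,.
\end{equation}

\begin{lem}\label{conv}
The function $Z(x,\tau):=Y(x,\tau)/\tau$, extended by $Z(x,0):=1/\chi(x,0)$, satisfies $Z(\pm L,\tau)=1$ and $Z_{xx}>0$ in $(-L,L)\times[0,1]$.
\end{lem}

\begin{proof}[{\bf Proof}]
The function $K:=-\im(w'/w^2)$ is harmonic, and $\rd\theta/\rd x=|w|^2K/\chi$ along level sets. Hence $K>0$ on $\Gamma$. On the walls $K=-2\chi_x\eta/|w|^4\ge0$, and on the plate $K=0$. Thus $K>0$ in $\Omega$, which proves the claim for $\tau>0$. For $\tau=0$, Hopf's lemma gives $(1/\chi)_{xx}=K_y>0$.
\end{proof}

It follows that $Z(\cdot,\tau)$ has a unique minimum point $\gamma(\tau)$, which depends smoothly on $\tau\in[0,1]$. We call the curve $x=\gamma(\psi)$ the \emph{spine}. It divides $\Omega$ into
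$$
\Omega_\pm:=\{\pm(x-\gamma(\psi))>0\}=\{\pm\eta>0\}\,,
$$
and ends at the lowest point $\zeta_0$ of $\Gamma$. Since $\gamma'=-Y_{x\tau}/Y_{xx}$, we infer from \eqref{Yxt} that
\begin{equation}\label{lean}
\operatorname{sign}\gamma'=-\operatorname{sign}N\quad\text{on the spine, for }\tau>0\,.
\end{equation}

We next define two harmonic functions $a$ and $b$ by
$$
Q(\zeta)=(a-ib)(\zeta):=\mu\int_{\zeta_0}^{\zeta}w^2\,\rd\zeta\,,\qquad \zeta=x+iy\in\overline\Omega\,.
$$
Since $\rd\psi=\chi\,\rd y-\eta\,\rd x$, their differentials are
\begin{equation}\label{dab}
\begin{aligned}
\mu^{-1}\rd a&=(\chi^2-\eta^2)\,\rd x+2\chi\eta\,\rd y=|w|^2\rd x+2\eta\,\rd\psi\,,\\
\mu^{-1}\rd b&=2\chi\eta\,\rd x+(\eta^2-\chi^2)\,\rd y=|w|^2\rd y-2\chi\,\rd\psi\,.
\end{aligned}
\end{equation}

\begin{lem}\label{parab}
On $\Gamma$ we have $a=p$ and $b=p^2/2$. On the plate, $b$ equals a constant $c$. Moreover, $b\ge a^2/2$ in $\overline\Omega$.
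\end{lem}

\begin{proof}[{\bf Proof}]
The first two assertions follow from \eqref{top} and \eqref{dab}. The function $F:=b-a^2/2$ is superharmonic and vanishes on $\overline\Gamma$. Suppose that its minimum is negative. The minimum is not attained on the closed plate, where $F_y=-\mu\chi^2<0$. Hence it is attained on a wall at some height $y\in(0,1)$. There $0=F_y=\mu(\eta^2-1-2a\eta)$, so that
$$
F_x=\mu\big(2\eta-a(1-\eta^2)\big)=\mu\Big(2\eta+\frac{(\eta^2-1)^2}{2\eta}\Big)\,.
$$
The outward derivative of $F$ is thus positive, which is impossible at a minimum.
\end{proof}

The next lemma shows that the spine leans to one side only.

\begin{lem}\label{spine}
The function $\gamma$ is monotone.
\end{lem}

\begin{proof}[{\bf Proof}]
The map $(x,y)\mapsto(y,\psi)$ is a diffeomorphism from each of $\Omega_\pm$ onto the curvilinear triangle
$$
\Sigma:=\{(y,\tau)\,;\,0<\tau<1,\ Y(\gamma(\tau),\tau)<y<\tau\}\,.
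$$
Its closed sides are the images $\Sigma_0$ of the spine, $\Sigma_w\subset\{y=\tau\}$ of the walls, and $\Sigma_\Gamma\subset\{\tau=1\}$ of the membrane. The plate is mapped to the vertex $(0,0)$. The restrictions of $b/\mu$ to $\Omega_\pm$ become functions $\beta^\pm\in C(\overline\Sigma)$, which agree on $\Sigma_0$ and are smooth in $\Sigma$ up to the interior of the other two sides. By \eqref{dab}, both satisfy $\beta_y=|w|^2$ and $\beta_\tau=-2\chi$. The closedness of $\rd x=(\chi\,\rd y-\rd\tau)/\eta$ then reads
\begin{equation}\label{beta}
\beta_{yy}-\beta_\tau\beta_{y\tau}+\beta_y\beta_{\tau\tau}=0\,.
\end{equation}
This equation is translation invariant, and it is elliptic because $\beta_y-\beta_\tau^2/4=\eta^2>0$. The strong maximum principle and Hopf's lemma thus apply to differences of solutions.

Let $O$ be a component of $\{\beta^+>\beta^-\}$ in $\overline\Sigma$. We claim that $O$ meets both $\Sigma_\Gamma$ and $\Sigma_w$.

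Suppose that $O$ does not meet $\Sigma_\Gamma$. A maximum point of $\beta^+-\beta^-$ over $\overline O$ then lies in $\Sigma$ or in the interior of $\Sigma_w$. In the latter case the gradient of $\beta^+-\beta^-$ vanishes there, as its tangential component does and $\beta^\pm_\tau=-2$. In both cases $\beta^+-\beta^-$ is constant near that point. The set of maximum points is therefore open and closed in $\overline\Sigma$. This is impossible, since $\beta^+=\beta^-$ on $\Sigma_0$.

Suppose that $O$ does not meet $\Sigma_w$. As $\beta^\pm$ increase strictly in $y$, the relation $\beta^+(y-\delta,\tau)=\beta^-(y,\tau)$ defines a continuous function $\delta\geq0$ on $\overline O$, positive exactly in $O$. Let $\delta_*$ be its maximum, attained at $(y_*,\tau_*)$. The points $(y_*,\tau_*)$ and $(y_*-\delta_*,\tau_*)$ are both in $\Sigma$ or both in the interior of $\Sigma_\Gamma$. Near $(y_*,\tau_*)$ we have $\beta^+(\cdot-\delta_*,\cdot)\le\beta^-$, with equality at this point. If $\tau_*=1$, equality of the values gives equality of the slopes $|p|$ by Lemma~\ref{parab}, and equality of the $y$-derivatives gives equality of $\chi^2(1+p^2)$. The gradients of the two functions then coincide. In both cases $\delta=\delta_*$ near $(y_*,\tau_*)$, and we reach a contradiction as before.

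This proves the claim, which holds equally for the components of $\{\beta^+<\beta^-\}$. Assume now that $\gamma'(\tau)>0$ for some $\tau\in(0,1)$. By \eqref{Yxt} and \eqref{lean}, $|w|^2$ increases strictly along level sets near the corresponding point of the spine, where $\eta=0$. Hence $\beta^+_y>\beta^-_y$, and thus $\beta^+>\beta^-$, in the part of $\Sigma$ close to the image of this point. By the claim, $\{\beta^+>\beta^-\}\cap\Sigma$ contains a tree whose three ends reach the three open sides of $\Sigma$. If $\gamma'$ also took a negative value, then $\{\beta^+<\beta^-\}$ would contain a second such tree, disjoint from the first. The two trees and a point outside $\overline\Sigma$ would each be joined to three points lying just outside the three sides. This contradicts the non-planarity of the complete bipartite graph $K_{3,3}$.
\end{proof}

Replacing $x$ by $-x$ if necessary, we assume from now on that $\gamma'\le0$. Along the spine, $\rd a/\rd\tau=\mu\chi^2\gamma'\le0$, and $a(\zeta_0)=0$. Since $a$ increases along level sets, we obtain
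\begin{equation}\label{apos}
a\ge0\quad\text{in }\overline{\Omega}_+\,.
\end{equation}

\begin{lem}\label{Npos}
We have $N\ge0$ in $\overline\Omega_+$.
\end{lem}

\begin{proof}[{\bf Proof}]
The function $N$ is harmonic and continuous up to the boundary. It is nonnegative on $\partial\Omega_+\setminus\Gamma$: on the spine by \eqref{lean}, on the plate by \eqref{Yxt} and Lemma~\ref{conv}, and on the wall by \eqref{signs}. On $\Gamma$ we consider the operator
$$
\cB F:=(1-p^2)F_y-2pF_x-3p'F\,,
$$
and note that the vector $(-2p,1-p^2)$ points out of $\Omega$. If $M$ is holomorphic and smooth up to $\Gamma$, then the Cauchy--Riemann equations give
\begin{equation}\label{BM}
\cB(\re M)=-m'-2p'\re M\,,\qquad m:=\im\big((1+ip)M\big)\big|_\Gamma\,.
\end{equation}
For $M=-w'/w$ we have $m=\mu\chi^2$ by \eqref{top}, and $m'=-2p'N$ by \eqref{Yxt}. Thus $\cB N=0$.

We construct a positive supersolution. Let $\omega^2:=1-2iQ=1-2b-2ia$. Then
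$$
2b-a^2=\big(1-(\re\omega)^2\big)\big(1+(\im\omega)^2\big)\,,
$$
so that $\Pi:=\{b\ge a^2/2\}$ corresponds to $|\re\omega|\le1$. Being even in $\omega$, the expression
$$
W(Q):=\frac{\omega^2}{\sin^2(\pi\omega/2)}
$$
is a holomorphic function of $Q$ near $\Pi$. Put $M_*:=-W'(Q)/2$ and $N_*:=\re M_*$. On the parabola $Q=p-ip^2/2$ we may take $\omega=1-ip$. There
$$
W=(1-ip)^2m_*(p)\,,\qquad M_*=im_*(p)-\tfrac12(1-ip)\,m_*'(p)\,,\qquad m_*(p):=\cosh^{-2}(\pi p/2)\,.
$$
Hence $N_*=-m_*'(p)/2>0$ on the part of the parabola where $a>0$. Moreover, $N_*=0$ for $a=0$, where $W$ is real, and $N_*\to0$ at infinity in $\Pi$. By the maximum principle, $N_*>0$ in $\Pi\cap\{a>0\}$. By Lemma~\ref{parab} we may regard $N_*$ as a harmonic function in $\Omega$. Since $\im((1+ip)M_*)=m_*(p)$ on $\Gamma$, formula \eqref{BM} gives $\cB N_*=0$.

Next, $N_1:=e^{-4b}-8a^2$ is superharmonic in $\Omega$, because $b\ge0$. By \eqref{dab}, the derivatives of $a$ and $b$ in the direction $(-2p,1-p^2)$ equal $0$ and $-p'(1+p^2)$ on $\Gamma$. Therefore
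$$
\cB N_1=p'\big[(1+4p^2)e^{-4b}+24a^2\big]>0\,.
$$
As $N_1>0$ where $a=0$, it follows from \eqref{apos} and compactness that $V:=N_*+\delta N_1$ is positive in $\overline\Omega_+$ for small $\delta>0$.

If $\min(N/V)=-k<0$ over $\overline\Omega_+$, then $N+kV$ is nonnegative and superharmonic, is positive on the wall, and vanishes at a point of $\Omega_+$ or of $\Gamma$. The first case is excluded by the strong maximum principle. In the second case $\cB(N+kV)\le0$ at that point, whereas $\cB(N+kV)=k\delta\cB N_1>0$.
\end{proof}

Since $\gamma'\le0$, the set $\Omega_+$ lies over $(\gamma(1),L)$. Its vertical section $J_x$ is an interval which starts on the spine or on the plate and ends on $\Gamma$. By Lemma~\ref{Npos}, $P$ is nondecreasing on $J_x$, from $0$ to $p(x)$. Using $a_y=2\mu\chi\eta>0$, Lemma~\ref{parab}, and \eqref{apos}, we find
\begin{equation}\label{key}
2\mu\int_{J_x}\eta^2\,\rd y=\int_{J_x}P\,a_y\,\rd y<p(x)\int_{J_x}a_y\,\rd y\le p(x)^2\,.
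\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{T1}}]
To a point $(x,y)\in\overline\Omega_+$ with $\psi(x,y)=\tau$ we associate the point $(\tilde x,y)\in\overline\Omega_-$ defined by $Z(\tilde x,\tau)=Z(x,\tau)$. It has the same height and the same potential. By Lemma~\ref{conv}, the function $\operatorname{sign}(x-\gamma)\sqrt{Z-\min Z(\cdot,\tau)}$ is of class $C^1$ with positive $x$-derivative, so that $\tilde x\in C^1(\overline\Omega_+)$. Let $\tilde\chi$, $\tilde\eta$, $\tilde b$, and $\tilde p$ be the values of $\chi$, $|\eta|$, $b$, and $|p|$ at the associated point, and put $f:=(\tilde b-b)/\mu$. From \eqref{dab} and $\rd\psi=\chi\,\rd y-\eta\,\rd x=\tilde\chi\,\rd y+\tilde\eta\,\rd\tilde x$ we obtain
\begin{align*}
\rd\tilde x&=-\frac{\eta}{\tilde\eta}\,\rd x-\frac{\tilde\chi-\chi}{\tilde\eta}\,\rd y\,,\\
\rd f&=2\eta(\tilde\chi-\chi)\,\rd x+\big(\tilde\eta^2-\eta^2+(\tilde\chi-\chi)^2\big)\,\rd y\,.
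\end{align*}
Moreover, $f=0$ on the spine and on the plate, and $\tilde x=-L$ on the wall. Along $\Gamma$ we have $\rd\tilde x/\rd x=-p/\tilde p$ and $f=f_0(x):=(\tilde p^2-p^2)/(2\mu)$. Stokes' formula for $\rd\tilde x\wedge\rd f$ thus gives
\begin{equation}\label{stokes}
\int_{\gamma(1)}^L\int_{J_x}\frac{\eta}{\tilde\eta}\big(\tilde\eta^2-\eta^2-(\tilde\chi-\chi)^2\big)\,\rd y\,\rd x=\int_{\gamma(1)}^Lf_0\,\frac{p}{\tilde p}\,\rd x\,.
\end{equation}
Fix $x\in(\gamma(1),L)$ and set
$$
A:=\int_{J_x}\eta^2\,\rd y\,,\qquad \tilde A:=\int_{J_x}\tilde\eta^2\,\rd y\,,\qquad B:=\frac{p^2}{2\mu}\,.
$$
Then $A<B$ by \eqref{key}, and integrating $f_y$ over $J_x$ shows that $\tilde A\le A+f_0$. By the Cauchy--Schwarz inequality, $\int\eta\tilde\eta\le(A\tilde A)^{1/2}$ and $A^2\le\int\eta\tilde\eta\cdot\int\eta^3/\tilde\eta$. Consequently,
$$
\int_{J_x}\frac\eta{\tilde\eta}(\tilde\eta^2-\eta^2)\,\rd y\le A^{1/2}\tilde A^{1/2}-A^{3/2}\tilde A^{-1/2}\le f_0\sqrt{\frac{A}{A+f_0}}\le f_0\sqrt{\frac{B}{B+f_0}}=f_0\,\frac p{\tilde p}\,.
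$$
The second inequality holds because its left-hand side increases with $\tilde A$. The third one is strict whenever $f_0(x)\ne0$, whatever the sign of $f_0(x)$. Comparing with \eqref{stokes}, we conclude that $f_0\equiv0$. Then $\rd\tilde x/\rd x=-1$ along $\Gamma$, so that $\tilde x=-x$. Hence $h$ is even, and so is $\psi$ by uniqueness.
\end{proof}

We record what this proof gives in addition. Since $\gamma\equiv0$, we have $\Omega_+=\Omega\cap\{x>0\}$ and $a=0$ on $\{x=0\}$.

\begin{cor}\label{shape}
In $\Omega_+$ we have $0\le P\le p(x)$. Along $\Gamma$, the function $\chi$ is nonincreasing and $\theta$ is concave on $[0,L]$. Moreover,
\begin{equation}\label{H}
H(x):=\frac{p(x)^2}{2}-\mu\int_0^{h(x)}\eta^2\,\rd y=c-\mu\int_0^{h(x)}\chi^2\,\rd y
\end{equation}
is positive for $0<|x|<L$, and
\begin{equation}\label{c}
\frac{\mu}{h(0)}\le c\le\mu+\frac{p(L)^2}{2}\,.
\end{equation}
\end{cor}

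\begin{proof}[{\bf Proof}]
The monotonicity properties follow from Lemma~\ref{Npos}, \eqref{Yxt}, and \eqref{top}. The identity \eqref{H} is obtained by integrating $b_y$, and $H>0$ is \eqref{key}. For \eqref{c}, evaluate \eqref{H} at $x=L$ and at $x=0$, using $H(0)=0$ and $\int_0^{h(0)}\chi\,\rd y=1$.
\end{proof}

\section{Classification and Stability: Proof of Theorem~\ref{T2} and Theorem~\ref{T3}}\label{S3}

We keep the notation of Section~\ref{S2} and write $g$ for $g_\ve$ in the new variables. We first compute the linearization $\cA:=-\partial_x^2+\mu Dg$ at a steady state. For $\vp\in H_0^1:=H_0^1(-L,L)$, let $\Phi\in H^1(\Omega)$ solve
\begin{equation}\label{Phi}
\operatorname{div}(\chi^2\nabla\Phi)=0\ \text{ in }\Omega\,,\qquad\Phi=\vp\ \text{ on }\Gamma\,,\qquad\Phi=0\ \text{ on }\partial\Omega\setminus\Gamma\,.
\end{equation}
If $\vp\in W^2_{q,D}$, the derivative $\dot\psi$ of the potential in the direction $\vp$ is harmonic, equals $-\chi\vp$ on $\Gamma$, and vanishes on the rest of the boundary. As $\chi$ is harmonic, $\dot\psi=-\chi\Phi$. Hence
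$$
Dg[\vp]=2\nabla\psi\cdot\nabla\dot\psi+2\vp\,\nabla\psi\cdot\nabla\chi=-2\chi^2(\Phi_y-p\Phi_x)\quad\text{on }\Gamma\,.
$$
By Green's formula, $\int\vp_1\cA\vp\,\rd x=\cQ(\vp,\vp_1)$ for $\vp_1\in H_0^1$, where $\cQ$ is the symmetric form given by
$$
\cQ(\vp):=\int_{-L}^L|\vp'|^2\,\rd x-2\mu\int_\Omega\chi^2|\nabla\Phi|^2\,\rd(x,y)\,.
$$
The last integral is bounded by $C\|\vp\|^2_{H^{3/4}}$. Thus $\cQ$ is a compact perturbation of the Dirichlet form on $H^1_0$.

\begin{lem}\label{pos}
If $\vp\in H_0^1\setminus\{0\}$ and $\vp(0)=0$, then $\cQ(\vp)>0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Assume first that $\vp$ has compact support in $(-L,0)\cup(0,L)$, and write $\vp=p\Psi$. The function $P(x,y)\Psi(x)$ has the same boundary values as $\Phi$, and $\Phi$ minimizes the weighted Dirichlet integral. We have $\operatorname{div}(\chi^2\nabla P)=0$ in $\Omega$, while on $\Gamma$
$$
\chi^2(P_y-pP_x)=|w|^2(\theta_y-p\theta_x)=-\tfrac12\big(|w|^2\big)'=-p''/(2\mu)\,.
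$$
Integrating by parts, we obtain
$$
2\mu\int_\Omega\chi^2|\nabla(P\Psi)|^2=2\mu\int_\Omega\eta^2|\Psi'|^2-\int_{-L}^Lpp''\Psi^2\,,\qquad
\int_{-L}^L|\vp'|^2=\int_{-L}^L\big(p^2|\Psi'|^2-pp''\Psi^2\big)\,.
$$
Therefore
$$
\cQ(\vp)\ge2\int_{-L}^LH\,\big|(\vp/p)'\big|^2\,\rd x\,.
$$
By density and Fatou's lemma this holds whenever $\vp(0)=0$. If the right-hand side vanishes, then $\vp$ is a multiple of $p$ on each half-interval. Since $p(\pm L)\ne0$, this forces $\vp=0$.
\end{proof}

By compactness, $\cQ$ is coercive on $\{\vp(0)=0\}$. Hence there is a unique $\vp_*\in H^1_0$ with $\vp_*(0)=1$ which is $\cQ$-orthogonal to this subspace. It is even and, with $2\varkappa:=\cQ(\vp_*)$,
\begin{equation}\label{star}
\cQ(\vp_*,\vp)=2\varkappa\,\vp(0)\,,\qquad \cQ(\vp)=2\varkappa\,\vp(0)^2+\cQ\big(\vp-\vp(0)\vp_*\big)\,,\qquad\vp\in H_0^1\,.
\end{equation}

For even functions we use a dual description of $\cQ$. Let $\mathcal V$ be the space of $\alpha\in H^1(\Omega_+)$ vanishing on $\{x=0\}$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $L_2(0,L)$, applied to traces on $\Gamma$ where necessary. For $\varrho\in L_2(0,L)$, define $G\varrho\in\mathcal V$ by
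$$
\int_{\Omega_+}\chi^{-2}\nabla G\varrho\cdot\nabla\alpha=\langle\varrho,\alpha\rangle\,,\qquad\alpha\in\mathcal V\,.
$$
The operator $G$ preserves positivity. Moreover, $G\varrho$ is continuous in $\overline\Omega_+$ by the De Giorgi--Nash theorem, since its odd extension solves a conormal problem with data in $L_2$ in the planar Lipschitz domain $\Omega$. If $\vp$ is even and $\varrho=-\vp'$, then the conjugate function of $\Phi$, with gradient $\chi^2(\Phi_y,-\Phi_x)$, is constant on $\{x=0\}$. By Stokes' formula it coincides with $G\varrho$ up to this constant. Thus
\begin{equation}\label{dual}
\cQ(\vp)=2\big(\|\varrho\|^2-2\mu\langle\varrho,G\varrho\rangle\big)\,,\qquad \vp(0)=\langle\varrho,1\rangle\,.
\end{equation}
Finally, if $\alpha\in\mathcal V$ has trace $\varrho$ on $\Gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|\varrho\|^4\le\langle\varrho,G\varrho\rangle\int_{\Omega_+}\chi^{-2}|\nabla\alpha|^2\,.
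\end{equation}

The following transversality property makes the depth a parameter.

\begin{lem}\label{trans}
We have $\int_{-L}^Lg(h)\,\vp_*\,\rd x>0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Let $\varrho:=-\vp_*'$, so that $\langle\varrho,1\rangle=1$. As $\mu g(h)=p'$, the integral equals $2\langle p,\varrho\rangle/\mu$. It suffices to find $x_0\in[0,L]$ such that $\varrho\le0$ in $(0,x_0)$ and $\varrho\ge0$ in $(x_0,L)$, for then $\langle p,\varrho\rangle>p(x_0)\ge0$.

Assume first that $\varkappa\ge0$, and let $\vp^\sharp$ be the even function corresponding to $|\varrho|$. Then $\vp^\sharp(0)\ge1$, and $\cQ(\vp^\sharp)\le2\varkappa$ by \eqref{dual} and the positivity of $G$. By \eqref{star} and Lemma~\ref{pos}, $\vp^\sharp=\vp^\sharp(0)\vp_*$. Hence $\varrho\ge0$.

Assume now that $\varkappa<0$, and introduce the form
$$
\mathfrak q(\alpha):=\int_{\Omega_+}\chi^{-2}|\nabla\alpha|^2-2\mu\|\alpha\|^2\,.
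$$
By Lemma~\ref{pos}, \eqref{dual}, and \eqref{CS},
\begin{equation}\label{qpos}
\mathfrak q(\alpha)>0\quad\text{for }\alpha\in\mathcal V\setminus\{0\}\text{ with }\langle\alpha,1\rangle=0\,.
\end{equation}
According to \eqref{star} and \eqref{dual}, the continuous function $\alpha_*:=\varkappa+2\mu G\varrho$ has trace $\varrho$ on $\Gamma$. It therefore satisfies $\mathfrak q(\alpha_*,\alpha)=0$ for $\alpha\in\mathcal V$. The segment $\{x=0\}$ lies in one component $O_0$ of $\{\alpha_*\neq0\}\subset\overline\Omega_+$, on which $\alpha_*<0$. For any other component $O$ we have $\alpha_*\mathbf 1_O\in\mathcal V$ and $\mathfrak q(\alpha_*\mathbf 1_O)=0$. If there were two such components, a linear combination of the corresponding functions would violate \eqref{qpos}. Since $\langle\varrho,1\rangle=1$, there is exactly one. Hence $O_1:=\{\alpha_*>0\}$ is connected and $O_0=\{\alpha_*<0\}$.

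We claim that $O_1$ meets the wall $x=L$. The positive function $F:=|w|^2$ satisfies $\operatorname{div}(\chi^{-2}\nabla F)=0$ in $\Omega$, $F_y=0$ on the plate, and, by \eqref{top}, $\chi^{-2}(F_y-pF_x)=2\mu F$ on $\Gamma$. If $\alpha:=\alpha_*\mathbf 1_{O_1}$ vanished on the wall, testing this problem with $\alpha^2/F$ would give
$$
0=\mathfrak q(\alpha)=\int_{\Omega_+}\chi^{-2}F^2\,|\nabla(\alpha/F)|^2>0\,.
$$
This proves the claim. If now $\varrho(x_1)>0>\varrho(x_2)$ for some $0<x_1<x_2<L$, then a path in $O_1$ from $(x_1,h(x_1))$ to the wall would cross a path in $O_0$ from $(x_2,h(x_2))$ to $\{x=0\}$. This is impossible, and the existence of $x_0$ follows.
\end{proof}

We turn to a priori bounds. Put $p_L:=p(L)$ and $\theta_L:=\arctan p_L$.

\begin{lem}\label{bounds}
A steady state of depth $d$ satisfies
\begin{equation}\label{b1}
\theta(x)\ge\frac{\theta_Lx}{L}\ \text{ on }[0,L]\,,\qquad \frac dL\le p_L\le e^{\pi\ve/2}\,,\qquad\mu\le\min\Big\{\frac{\pi}{2L},\frac{p_L^2(1-d)}{2d}\Big\}\,.
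\end{equation}
If $d\le d_1<1$, then $h''\le C(\ve,d_1)$.
\end{lem}

\begin{proof}[{\bf Proof}]
The first inequality follows from the concavity of $\theta$. It implies
$$
Lp_L\ge d=\int_0^L\tan\theta\,\rd x\ge\frac L{\theta_L}\log\sqrt{1+p_L^2}\,,
$$
which gives the bounds on $p_L$. Those on $\mu$ follow from $\theta'\ge\mu$ and \eqref{c}.

Let $M:=\max h''$. By Corollary~\ref{shape} and \eqref{b1}, $M\le C\chi(\zeta_0)^2$. Let $(r,\vartheta)$ be polar coordinates at $\zeta_0$, with $\vartheta$ measured from the downward direction, and put $r_0:=\min\{L,1-d_1\}$. In $\Omega$ we have $|\vartheta|<\pi/2+\theta_L$, where $\theta_L$ stays away from $\pi/2$. Hence there is $s=s(\ve)\in(1/2,1)$ for which $r^s\cos(s\vartheta)$ is comparable to $r^s$ in $\Omega$. Using this function as a barrier, we get $1-\psi\le Cr^s$ for $r\le r_0$. The disc of radius $\rho:=\min\{1/M,r_0/3\}$ that touches $\Gamma$ from above at $\zeta_0$ is disjoint from $\Omega$. A logarithmic barrier in the concentric annulus with radii $\rho$ and $2\rho$ gives $\chi(\zeta_0)\le C\rho^{s-1}$. Thus $M\le C(1+M)^{2-2s}$, and $2-2s<1$.
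\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Let $\mathcal S$ consist of $(0,0)$ and of all pairs $(\lambda,u)$ such that $u$ is a steady state for $\lambda>0$. By Theorem~\ref{T1}, the depth of $u$ is $-u(0)$. Consider the analytic map
\begin{equation}\label{F}
F_\ve:\R\times S\to L_q(I)\times\R\,,\qquad F_\ve(\lambda,u):=\big(-\partial_x^2u+\lambda g_\ve(u),\,-u(0)\big)\,.
\end{equation}
Since $Dg_\ve(u)$ is compact, $DF_\ve$ is a Fredholm operator of index zero. At a steady state, an element $(\dot\mu,\vp)$ of its kernel satisfies $\cA\vp+\dot\mu\,g(h)=0$ and $\vp(0)=0$ in the rescaled variables. Testing with $\vp_*$ gives $\dot\mu=0$ by \eqref{star} and Lemma~\ref{trans}. Then $\vp=0$ by Lemma~\ref{pos}. At $(0,0)$ we have $g_\ve(0)=1$, so that $DF_\ve$ is clearly invertible, and the local solution curve of $F_\ve=(0,d)$ satisfies $\lambda=2d+O(d^2)$. By the Inverse Function Theorem, the depth is a local homeomorphism from $\mathcal S$ to $[0,1)$ with analytic local inverses.

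This map is also proper. Indeed, by Lemma~\ref{bounds}, a sequence in $\mathcal S$ with depths at most $d_1<1$ has bounded $\lambda_n$ and lies in some $S_q(\kappa)$. Then $\partial_x^2u_n=\lambda_ng_\ve(u_n)$ is relatively compact in $L_q(I)$, and every limit point belongs to $\mathcal S$. The depth is therefore a covering map of $[0,1)$. Only $(0,0)$ has depth zero, so the covering has one sheet. This proves existence, uniqueness, and analyticity.

Let finally $d\to1$. Then $\mu\to0$ by \eqref{b1}, while $p_L$ stays in a compact subset of $(0,\infty)$. On compact subsets of $(0,L)$, the function $h\ge\theta_Lx^2/(2L)$ is bounded away from zero, and $h''$ is bounded, because $\theta'\le\theta_L/x$ by concavity. Barriers at exterior discs of fixed radius now bound $|\nabla\psi|$ on the corresponding part of $\Gamma$. Hence $h''=\mu|\nabla\psi|^2\to0$ locally uniformly in $(0,L)$. As the slopes are bounded, $h(0)\to0$, and $h(L)=1$, we conclude that $h\to|x|/L$ uniformly.
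\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
Up to the factor $\ve^2$, the linearization is $\cA$. It is a relatively compact perturbation of $-\partial_x^2$ in $L_q$, so it has compact resolvent and $-\cA$ generates an analytic semigroup. It is also a restriction of the self-adjoint operator defined by $\cQ$ in $L_2$. Any eigenfunction of the latter with eigenvalue $\nu$ annihilates the range of $\cA-\nu$. By the Fredholm alternative, the two operators have the same eigenvalues and eigenspaces.

Lemma~\ref{pos} and the min-max principle give $\nu_2>0$, and \eqref{star} shows that $\nu_1$ has the sign of $\varkappa$. Differentiating the steady state equation with respect to $d$ gives $\cA\dot h+\ve^2\Lambda_\ve'(d)\,g(h)=0$ with $\dot h(0)=-1$. Testing with $\vp_*$, we obtain
$$
2\varkappa=\ve^2\Lambda_\ve'(d)\int_{-L}^Lg(h)\,\vp_*\,\rd x\,.
$$
By Lemma~\ref{trans}, $\varkappa$ and $\Lambda_\ve'(d)$ have the same sign. The last assertion follows from the Principle of Linearized Stability and Instability \cite[Sect.~9.1]{Lu}.
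\end{proof}

\section{Energy Barrier: Proof of Theorem~\ref{T4}}\label{S4}

Let $h$ be the rescaled steady state of depth $d$, and let $X:[h(0),1]\to[0,L]$ be the inverse of $h|_{[0,L]}$. We use the vertical slices of $\psi$ to build a test potential for an arbitrary profile. For $r\ge h(0)$ and $0\le y\le r$, set
$$
\Psi(r,y):=\psi(X(r),y)\ \text{ if }r\le1\,,\qquad\Psi(r,y):=\min\{y,1\}\ \text{ if }r\ge1\,.
$$
This function is Lipschitz continuous, since $\partial_r\Psi=-\eta/p$ is bounded for $r<1$ by Corollary~\ref{shape}. It satisfies $\Psi(r,0)=0$, $\Psi(r,r)=1$, and $\Psi(1,y)=y$.

\begin{proof}[{\bf Proof of Theorem~\ref{T4}}]
(i) Let $k=1+v$ in the rescaled variables, so that $\min k=h(0)$. The function $(x,y)\mapsto\Psi(k(x),y)$ has the same boundary values as the potential of $k$. By Dirichlet's principle and \eqref{H},
$$
\ve\,\mathcal E_\lambda(v)+2cL\ge\int_{\{h(0)<k<1\}}H\Big(\frac{|k'|^2}{p^2}+1\Big)\,\rd x+(c-\mu)\,\big|\{k\ge1\}\big|\,,
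$$
where $H$ and $p$ are evaluated at $X(k(x))$. Here $H>0$, and $c>\mu$ by \eqref{c}. Since $k$ passes at least twice through each value in $(h(0),1)$, the right-hand side is at least
$$
2\int_{\{h(0)<k<1\}}\frac Hp\,|k'|\,\rd x\ge4\int_{h(0)}^1\frac Hp\big(X(r)\big)\,\rd r=4\int_0^LH\,\rd x\,.
$$
For $k=h$ all these inequalities are equalities. Hence $\mathcal E_\lambda(v)\ge\mathcal E_\lambda(U_d)$. If equality holds, then $k<1$ almost everywhere and $|k'|=p(X(k))$ wherever $h(0)<k<1$. Solving this equation from $x=-L$ and from $x=L$, we find $k=h$.

(ii) By Hadamard's formula, the derivative of $\mathcal E_\lambda$ at $v\in S$ is $-\partial_x^2v+\lambda g_\ve(v)$, see \cite[Prop.~2.2]{LW14}. It depends continuously on $v$ with values in $L_q(I)$. Therefore
$$
\frac{\rd}{\rd t}\mathcal E_\lambda(u(t))=-\|\partial_tu(t)\|^2_{L_2(I)}\,.
$$
Suppose that $\min u(t)=-d$ at some time $t>0$. Then (i) yields $\mathcal E_\lambda(u(t))\ge\mathcal E_\lambda(U_d)\ge\mathcal E_\lambda(u^0)$. Hence $u$ is constant in time on $[0,t]$, which contradicts $\min u^0>-d$.
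\end{proof}

\section{Exact Multiplicity: Proof of Theorem~\ref{T5}}\label{S5}

We first show that steady states close to touchdown are unstable, uniformly for bounded aspect ratios.

\begin{lem}\label{deep}
Given $\ve_1>0$, there is $d_1<1$ such that $\Lambda_\ve'(d)<0$ for $\ve\in(0,\ve_1]$ and $d\in[d_1,1)$.
\end{lem}

\begin{proof}[{\bf Proof}]
Constants $C$ depend only on $\ve_1$. By \eqref{b1}, $p_L\le C$, and hence $p_L\le C\theta_L$. Assume that $\Lambda_\ve'(d)\ge0$, so that $\cQ\ge0$ by Theorem~\ref{T3}. We use \eqref{dual} with $\varrho=p$, and \eqref{CS} with $\alpha=a\in\mathcal V$. Since $|\nabla a|=\mu|w|^2$ and $P\le p_L$, this gives
$$
2\mu\|p\|^2\le\int_{\Omega_+}\chi^{-2}|\nabla a|^2\le C\mu^2\int_{\Omega_+}|\nabla\psi|^2\le C\mu^2\int_0^L\frac{\rd x}{h}\,.
$$
The last step is Dirichlet's principle with the test function $y/h(x)$. By \eqref{b1}, we have $\|p\|^2\ge\theta_L^2L/3$, $h\ge1-d+\theta_Lx^2/(2L)$, and $\mu\le C\theta_L^2(1-d)/d$. Consequently,
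$$
\theta_L^2L\le C\,\frac{\theta_L^2(1-d)}{d}\Big(\frac{L}{\theta_L(1-d)}\Big)^{1/2}\,,
$$
that is, $d^2L\theta_L\le C(1-d)$. As $d\le Lp_L\le CL\theta_L$, we end up with $d^3\le C(1-d)$.
\end{proof}

It remains to compare $\Lambda_\ve$ with its counterpart for $\ve=0$. The even solutions $U_d^0$ to $\partial_x^2u=\lambda(1+u)^{-2}$ with $u(\pm1)=0$ and $u(0)=-d$ correspond to
$$
\lambda=\Lambda_0(d):=\tfrac12(1-d)\big(\sqrt d+(1-d)\operatorname{artanh}\sqrt d\big)^2\,,\qquad d\in[0,1)\,,
$$
as one checks with the help of the first integral. We have $\Lambda_0'(0)=2$ and
$$
\frac{\rd}{\rd r}\sqrt{2\Lambda_0(r^2)}=\sqrt{1-r^2}\,\Big(2-3r\operatorname{artanh}r-\frac{r^2}{1-r^2}\Big)\,.
$$
The last factor has negative derivative in $(0,1)$ and decreases from $2$ to $-\infty$. Thus $\Lambda_0$ has exactly one critical point, which is a nondegenerate maximum.

\begin{lem}\label{limit}
For each $d_1<1$, we have $\Lambda_\ve\to\Lambda_0$ in $C^2([0,d_1])$ as $\ve\to0$.
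\end{lem}

\begin{proof}[{\bf Proof}]
We use a complex version of the estimates of \cite[Sect.~5]{ELW}. Let $\mathcal O$ be a bounded neighborhood of $\{U_d^0\,;\,0\le d\le d_1\}$ in the complexification of $W^2_{q,D}(I)$, on which $|1+v|$ and $\re(1+v)^{-2}$ are bounded below by a positive constant. In the variables $(x,r)\in R:=I\times(0,1)$, where $r=(1+z)/(1+v(x))$, the potential is $r+\phi$. Here $\phi\in W_2^2(R)$ vanishes on $\partial R$ and solves
\begin{equation}\label{rect}
(\mathcal L_v+\ve^2\mathcal M_v)\phi=-\ve^2\mathcal M_vr\,,
\end{equation}
with
\begin{gather*}
\mathcal L_v:=\ve^2\partial_x^2+(1+v)^{-2}\partial_r^2\,,\\
\mathcal M_v:=-\frac{2rv'}{1+v}\,\partial_x\partial_r+\frac{r^2v'^2}{(1+v)^2}\,\partial_r^2+r\Big(\frac{2v'^2}{(1+v)^2}-\frac{v''}{1+v}\Big)\partial_r\,.
\end{gather*}
Moreover, $g_\ve(v)=(1+\ve^2v'^2)(1+v)^{-2}(1+\partial_r\phi(\cdot,1))^2$. These formulas make sense for $v\in\mathcal O$. Put
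$$
\|\phi\|_\ve:=\|\partial_r^2\phi\|_{L_2}+\ve\|\partial_x\partial_r\phi\|_{L_2}+\ve^2\|\partial_x^2\phi\|_{L_2}\,.
$$
Testing $\mathcal L_v\phi$ with $\partial_r^2\bar\phi$ and using $\int_R\partial_x^2\phi\,\partial_r^2\bar\phi=\|\partial_x\partial_r\phi\|^2_{L_2}$, we obtain $\|\phi\|_\ve\le C\|\mathcal L_v\phi\|_{L_2}$. The same holds for convex combinations of $\mathcal L_v$ and $\mathcal L_0$, so that $\mathcal L_v$ is invertible by the method of continuity. Since $q>2$, Sobolev's embedding gives, for $\ve\le1$,
$$
\|\ve^2\mathcal M_v\phi\|_{L_2}\le C\ve^2\|\partial_r\phi\|_{W_2^1}\le C\ve\|\phi\|_\ve\,.
$$
For small $\ve$, problem \eqref{rect} is thus uniquely solvable, its solution depends holomorphically on $v\in\mathcal O$, and $\|\phi\|_\ve\le C\ve^2$. Hence $\|\partial_r\phi\|_{W_2^1}\le C\ve$. By the trace theorem, $\|g_\ve(v)-g_0(v)\|_{L_q(I)}\le C\ve$ in $\mathcal O$. By Cauchy's estimates, all derivatives of $g_\ve$ converge to those of $g_0$, uniformly in a smaller neighborhood.

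Define $F_0$ as in \eqref{F}. Its derivative at $(\lambda,u)=(\Lambda_0(d),U_d^0)$ is invertible. This is clear for $d=0$. For $d>0$, an element $(\dot\lambda,\vp)$ of the kernel solves a linear ordinary differential equation with $\vp(0)=0$, which gives $\vp=(\dot\lambda x/(2\lambda)+C)\,\partial_xu$. The conditions $\vp(\pm1)=0$ then force $\dot\lambda=C=0$.

For small $\ve$, the Implicit Function Theorem now provides a curve of solutions to $F_\ve(\lambda,u)=(0,d)$, $d\in[0,d_1]$, which starts at $(0,0)$ and converges to $(\Lambda_0(d),U_d^0)$ in $C^2([0,d_1])$. Since $\Lambda_0'(0)>0$ and $\Lambda_0>0$ in $(0,d_1]$, we have $\lambda>0$ along this curve for $d>0$. By Theorems~\ref{T1} and~\ref{T2}, it coincides with $(\Lambda_\ve(d),U_d)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T5}}]
(i) We have $\Lambda_\ve'>0$ near $d=0$ and, by Lemma~\ref{deep}, $\Lambda_\ve'<0$ near $d=1$. In between, $\Lambda_\ve$ is bounded below by a positive constant. As $\Lambda_\ve$ tends to zero at both end points, each small positive value is attained exactly twice.

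(ii) Let $d_1$ be given by Lemma~\ref{deep} for $\ve_1=1$, and increase it, if necessary, beyond the critical point of $\Lambda_0$. By Lemmas~\ref{deep} and~\ref{limit}, $\Lambda_\ve$ has exactly one critical point in $(0,1)$ when $\ve$ is small. Its derivative is positive before this point and negative after it.

In both cases the number of steady states now follows from Theorem~\ref{T2}, and their stability from Theorem~\ref{T3}.
\end{proof}

\end{document}
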